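\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\p}{\mf p}
\newcommand{\q}{\mf q}
\newcommand{\Q}{\mf Q}
\newcommand{\J}{\mf J}
\newcommand{\cc}{\mf c}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ann}{Ann}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
\textbf{\large Radical ideals with three generators and prime ideals with four generators\\ having a prescribed free resolution}\\[3mm]
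Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In \cite{Br}, Bruns showed that a finite free resolution over a Noetherian ring $R$ is, apart from its first terms, the resolution of an ideal with three generators. More precisely, let
\begin{equation}\label{F}
0\to F_n\to\dots\to F_{m+1}\xrightarrow{\ f\ }F_m\to M\to0\qquad(n>m\ge1)
\end{equation}
be a free resolution of an $m$-torsionless module, and let $r=\rank\Img f$. Then \cite[Theorem 3]{Br} provides free modules $G_i$, a map $c:F_m\to G_m$ and an exact sequence
\begin{equation}\label{G}
0\to F_n\to\dots\to F_{m+1}\xrightarrow{\ cf\ }G_m\to\dots\to G_1\to R\to R/I\to0
\end{equation}
with $\rank G_m=r+m$ and $\rank G_i=2i+1$ for $1\le i<m$. The theorem says nothing about the ring $R/I$. We show that three generators still suffice if $R/I$ is to be reduced, and that four suffice if $R/I$ is to be a normal domain satisfying any given Serre condition $(S_k)$.

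Let $k\ge1$. We call an ideal $I$ of grade $h$ \emph{$k$-unmixed} if
\begin{equation}\label{U}
\depth(R/I)_\p\ge\min(k,\ \depth R_\p-h)\qquad\text{for all primes }\p\supset I.
\end{equation}
In a Cohen--Macaulay ring this means that $I$ is unmixed and $R/I$ satisfies $(S_k)$. We say that $M$ \emph{occurs in position $m$} for $I$ if it is, up to free summands, an $m$-th syzygy of $R/I$. In that case \eqref{F}, with a free summand added to $F_m$, is part of a resolution of $R/I$. Our main result is the following.

\medskip
{\itshape
Let $R$ be a regular local ring, an excellent normal local ring, or a normal domain finitely generated over an infinite field. Let $M$ be a non-projective module with a finite free resolution.
\begin{enumerate}
\item[(A)] For $m\ge3$, $M$ occurs in position $m$ for a radical ideal generated by three elements if and only if $M$ is $(m+1)$-torsionless.
\item[(B)] Let $h\ge2$ and $k\ge1$, and put
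\[
(\mu,m_0)=\begin{cases}(k+3,\ 3)&\text{if }h=2,\\ (h+1,\ h+k+1)&\text{if }h\ge3.\end{cases}
\]
For $m\ge m_0$, $M$ occurs in position $m$ for a $k$-unmixed prime ideal $I$ of grade $h$ generated by $\mu$ elements if and only if $M$ is $(m+k)$-torsionless. If $k\ge2$, then $R/I$ can be taken normal.
\end{enumerate}}

The ideals are constructed in Theorems \ref{two} and \ref{aci}. Without the words `prime' and `normal', (B) holds over every Noetherian ring. In (A), `reduced' may replace `normal' in the hypothesis on $R$. For local rings there is no restriction on the characteristic or the residue field. Theorem \ref{sharp} contains the converses. It also shows that neither $\mu$ nor $m_0$ can be lowered for any pair $(h,k)$, and that no prime ideal with three generators will do.

Prime ideals with prescribed homological properties have been constructed before. Evans and Griffith \cite{EG1} and Miller \cite{Mi} combined Bourbaki's theorem with Bertini theorems to obtain such ideals in height two. The case $h=2$ of (B) joins their method to that of \cite{Br}, and we claim no new idea for it. Migliore, Nagel and Peterson \cite{MNP} prescribe cohomology in higher codimension. Recent work on three-generated ideals, such as \cite{Mc}, concerns the size of their projective dimension and regularity in terms of degrees. The syzygy theorem \cite{EG2} shows that in height two the number of generators must grow with $k$. To our knowledge, (A) and the case $h\ge3$ of (B), where this growth disappears, are new.

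For $h\ge3$ we link a Pfaffian ideal to an almost complete intersection. For perfect ideals this is due to Buchsbaum and Eisenbud \cite{BE}, building on \cite{PS}; see also \cite{Hu} for prime almost complete intersections and \cite{Wa} for Pfaffians of vector bundles. Our point is that the alternating form can be placed on a module $E$ which has the prescribed resolution, while $E^*$ has large depth and so short a resolution that it does not interfere. Theorem \ref{grade} leads to such a module. Generic constructions are brought back to $R$ by Theorem \ref{spec}, a Bertini theorem whose proof adapts ideas of Flenner \cite{Fl} and Trivedi \cite{Tr}.

All rings are commutative and Noetherian, and all modules are finitely generated. `FFR' means finite free resolution. The unit ideal has grade $\infty$ and the zero module has depth $\infty$. A module $M$ of finite projective dimension is $q$-torsionless if and only if it is a $q$-th syzygy, if and only if $\depth M_\p\ge\min(q,\depth R_\p)$ for all $\p$ \cite[Theorem 4.25]{AB}. Equivalently, $\depth M_\p\ge q$ whenever $M_\p$ is not free. A ring is reduced (normal) if and only if its localizations of depth $0$ (of depth $\le1$) are regular. Condition \eqref{U} ascends along flat ring extensions. A proper ideal of grade $\ge h$ that satisfies \eqref{U} has grade exactly $h$, as one sees at a minimal prime.

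We call $R$ \emph{admissible} if it is local or finitely generated over an infinite field. In the first case $\widehat R$ denotes the completion, and in the second $\widehat R=R$. We use the acyclicity lemma \cite[\S1.4]{BH} in the following form. A complex $0\to C_t\to\dots\to C_0$ is acyclic if, for some ideal $\cc$, it is acyclic at all primes outside $V(\cc)$ and $\depth(C_i)_\p\ge i$ for all $i$ and all $\p\supset\cc$.

\section{On the specialization of generic ideals}

Let $X=(X_1,\dots,X_s)$ be indeterminates. For an ideal $\J\subset R[X]$ and $x\in R^s$, we write $\J(x)$ for the image of $\J$ under $X\mapsto x$.

\begin{thm}\label{spec}
Let $R$ be admissible and $T=\widehat R$. Suppose that $j=0$ and $T$ is reduced, or that $j=1$ and $T$ is a normal domain. Let $h\ge1$, let $\cc$ be a proper ideal of $R$ of grade $>h+j$, and let $\J\subset R[X]$ satisfy the following for every prime $\p\not\supset\cc$:
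\begin{enumerate}
\item[$(*)$] The fibre of $\Spec R[X]/\J$ over $\p$ is empty, or geometrically irreducible of codimension $h$ in $\Spec\kappa(\p)[X]$. Moreover, $R[X]/\J$ is smooth over $R$ at all points of this fibre that have height $\le h+1$ in $\kappa(\p)[X]$.
\end{enumerate}
Let $\mf a$ be any ideal of $R[X]$ and $\gamma=\max_\p\depth R_\p$. Then there is $x\in R^s$ such that, with $I=\J(x)$:
\begin{enumerate}
\item $\grade I\ge h$ and $\grade\mf a(x)\ge\min(\gamma,\grade\mf a)$.
\item $(T/IT)_\q$ is regular for every prime $\q\supset IT$ with $\depth T_\q\le h+j$. The same holds with $R$ in place of $T$.
\item If $j=1$ and $\J$ is homogeneous and $1$-unmixed of grade $h$, then $V(IT)$ is irreducible or empty.
\end{enumerate}
\end{thm}

Suppose that $I$ turns out to be $k$-unmixed of grade $h$. Then (2) shows that $T/IT$ is reduced, and that it is normal if $j=1$ and $k\ge2$. In the situation of (3) it is a domain. These properties descend to $R/I$.

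\begin{lem}\label{avoid}
Let $\Lambda$ be a ring and $Y$ a finite set of indeterminates. For finitely many $i$, let $P_i$ be a $\Lambda$-algebra, $U_i\subset\Spec P_i$ an open set, $\mf b_i\subset P_i[Y]$ an ideal and $g_i$ an integer. Assume that $\Lambda$ has infinite image in $P_i/\p$ for every $\p\in U_i$, and that $\depth P_i[Y]_\Q\ge g_i$ for every $\Q\supset\mf b_i$ lying over $U_i$. Then there is a tuple $\lambda$ in $\Lambda$ such that $\depth(P_i)_\p\ge g_i$ for all $i$ and all $\p\in U_i$ containing $\mf b_i(\lambda)$.
\end{lem}

\begin{proof}
Adjoining all but one of the indeterminates to the $P_i$, we reduce by induction to a single indeterminate. Only finitely many $\Q\supset\mf b_i$ over $U_i$ have depth exactly $g_i$. Indeed, over an affine open subset of $U_i$ they are associated to a regular sequence of length $g_i$ in $\mf b_i$, as in the Lemma of \cite{Br}. For each such $\Q$, the set of $\lambda$ with $Y-\lambda\in\Q$ is empty or a coset of a subgroup of infinite index in $\Lambda$. Finitely many such cosets cannot cover a group \cite{Ne}, so we can choose $\lambda$ outside all of them. If $\p\in U_i$ contains $\mf b_i(\lambda)$, then $(\p,Y-\lambda)$ contains $\mf b_i$. Its depth, which is $\depth(P_i)_\p+1$, is therefore at least $g_i+1$.
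\end{proof}

\noindent\textbf{Proof of Theorem \ref{spec}.}
\emph{Step 1: the generic ideal.} Put $B=T[X]/\J T[X]$. Let $\Q\supset\J$ be a prime of $T[X]$ lying over $\q$, and let $b$ be its height in $\kappa(\q)[X]$. Then $\depth T[X]_\Q=\depth T_\q+b$. Suppose that this number is at most $h+j$. Then $\q\not\supset\cc$, so $h\le b\le h+1$ and $\depth T_\q\le j$. Hence $T_\q$ is regular, and $B_\Q$ is regular by $(*)$. Thus $\grade\J\ge h$, and the singular locus of the excellent ring $B$ is defined by an ideal $\mf s\subset T[X]$ of grade $>h+j$.

Under the hypotheses of (3), each minimal prime of $\J T[X]$ has depth $h$, and so lies over $\q=0$. By $(*)$ there is only one such prime $\mf P$, and it has height $h$.

\emph{Step 2: the choice of $x$.} We find $x$ such that the following hold for all primes $\q$ of $T$, except the maximal ideal in the local case. Here $\Q=(\q,X-x)$.
\begin{enumerate}
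\item[$(\alpha)$] If $\Q$ contains one of $\J,\mf a,\mf s$, then $\depth T_\q$ is at least the grade of that ideal.
\item[$(\beta)$] If $\Q\supset\J$, then the $X_i-x_i$ are linearly independent in $\Q B_\Q/\Q^2B_\Q$.
\end{enumerate}
If $R$ is finitely generated over an infinite field $K$, write $T$ as a quotient of $P=K[t_1,\dots,t_e]$. If $(R,\mf m)$ is local of residue characteristic $\ell$, write $T$ as a quotient of $P=C[[t_1,\dots,t_e]]$, where the $t_a$ map to generators of $\mf m$ in $R$. Here $C$ is a field if $\ell=0$, and a complete discrete valuation ring with uniformizer $\ell$ otherwise. We look for $x_i=x_i^0+\sum_\nu\lambda_{i\nu}y_\nu$ with $\lambda_{i\nu}\in\Lambda$, using the following data.
\[
\begin{array}{l|c|c|c|c}
&P'&\Lambda&\text{the }y_\nu&x^0\\ \hline
\text{affine}&P&K&1,\ t_a&0\\
\text{local, }\ell=0&P&\Z&t_a,\ t_at_b&0\\
\text{local, }\ell>0,\text{ first round}&P/\ell P&\Z[t_1^\ell,\dots,t_e^\ell]&t_a,\ t_at_b&0\\
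\text{local, }\ell>0,\text{ second round}&P&\Z&\ell,\ \ell t_a&\text{from the first round}
\end{array}
\]
The $x_i$ then map to elements of $R$, which lie in $\mf m$ in the local case. Let $U\subset\Spec P'$ and $U_T\subset\Spec T$ be the complements of the common zeros of the $y_\nu$, and put $\partial_a=\partial/\partial t_a$. In each row:
\begin{itemize}
\item $P'$ is regular, and the primes in $U$ have height $\le e$;
\item the $\partial_a$ kill the image of $\Lambda$ in $P'$, and $\Lambda$ has infinite image modulo each prime in $U$ or $U_T$;
\item the vectors $(y_\nu,\partial_1y_\nu,\dots,\partial_ey_\nu)$ span $\kappa(\p)^{e+1}$ for each $\p\in U$.
\end{itemize}

Write $B'=B\otimes_PP'=P'[X]/\mf K$. For a prime $\Q\supset\mf K$, let $\Theta\subset\kappa(\Q)^e\oplus\kappa(\Q)^s$ be the kernel of the Jacobian matrix of generators of $\mf K$ with respect to $t$ and $X$. Since $\Q$ is locally generated by $\hgt\Q$ elements,
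\[
\tau:=\dim\Theta\ge e+s-\hgt\Q .
\]
Let $W$ be an $s\times e$ matrix of indeterminates. Call a point of $\Spec P'[X,W]$, with residue field $\kappa$, \emph{bad} if it lies over $U$ and over a prime $\Q\supset\mf K$, and the map
\[
\Theta\otimes\kappa\to\kappa^s,\qquad(v,w)\mapsto w-Wv,
\]
is not surjective. The bad points are described by rank conditions, so they form a constructible set.

Let $\Theta_0=\Theta\cap(0\oplus\kappa(\Q)^s)$. Surjectivity can be tested on the induced map $\Theta/\Theta_0\to\kappa(\Q)^s/\Theta_0$, extended to $\kappa$. As $\Theta/\Theta_0$ embeds in $\kappa(\Q)^e$, the entries of this map are independent affine linear functions of $W$. The bad points therefore have codimension $\ge\tau-s+1$ in the fibre over $\Q$. So they have height $\ge e+1$ in $P'[X,W]$.

The substitution
\[
X_i\mapsto x_i^0+\sum_\nu Y_{i\nu}y_\nu,\qquad W_{ia}\mapsto\partial_ax_i^0+\sum_\nu Y_{i\nu}\partial_ay_\nu
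\]
defines a morphism $\Spec P'[Y]\to\Spec P'[X,W]$. Locally on $U$ it is a coordinate projection, hence flat. The preimage of the bad set is constructible and consists of primes of height $\ge e+1$. Its closure is thus $V(\mf b)$ with $\grade\mf b\ge e+1$. Likewise the substitution $T[X]\to T[Y]$ is flat over $U_T$, so there it does not lower the grades of $\J$, $\mf a$ and $\mf s$.

Apply Lemma \ref{avoid} simultaneously to $\mf b$ over $U$ and to the extensions of these three ideals over $U_T$. The resulting $x$ satisfies $(\alpha)$ on $U_T$. No prime in $U$ has depth $e+1$, so none of the points $(\p,X-x,W-\partial x)$ with $\p\in U$ is bad. This means that, if $\Q=(\p,X-x)$ contains $\mf K$, the differentials of the $X_i-x_i$ are linearly independent on $\Theta$. Differentials of elements of $(\Q^2+\mf K)_\Q$ vanish on $\Theta$. Hence $(\beta)$ holds on $U$ with $B'$ in place of $B$, and a fortiori for $B$.

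If $\ell>0$, the first round treats the non-maximal primes containing $\ell$, and the second treats the primes not containing $\ell$. The second round does not change $x$ modulo $\ell P$, so it preserves what the first achieved at primes containing $\ell$.

\emph{Step 3: assertions \textup{(1)} and \textup{(2)}.} In the local case the maximal ideal has depth $\gamma>h+j$. So (1) follows from $(\alpha)$. If $\q$ is as in (2), then $B_\Q$ is regular by $(\alpha)$ for $\mf s$. By $(\beta)$, the ring $(T/IT)_\q=B_\Q/(X-x)$ is regular too. For a prime $\p$ of $R$, take $\q$ minimal over $\p T$. Then $\depth T_\q=\depth R_\p$, and regularity descends.

\emph{Step 4: assertion \textup{(3)}.} Put $d=\dim T\ge h+2$. In the affine case $V(\mf P)\subset\mathbb A_K^{e+s}$ is irreducible of dimension $d+s-h>s$. By Bertini's irreducibility theorem \cite[I.6]{Jo}, a general affine subspace of codimension $s$ meets each geometric component of $V(\mf P)$ in an irreducible set. These components are conjugate over $K$, so the intersection with $V(\mf P)$ is irreducible over $K$ when the subspace is defined over $K$. The subspaces $X=x$ form a dense open set of all subspaces of codimension $s$. It therefore suffices that $\lambda$ is not a zero of a certain nonzero polynomial $\delta\in K[Y]$. We ensure this by adding the data $(K,\Spec K,(\delta),1)$ when applying Lemma \ref{avoid}.

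In the local case let $D=T[[X]]/\mf PT[[X]]$. Its associated graded ring with respect to $(X)$ is $T[X]/\mf P$, since $\mf P$ is homogeneous. So $D$ is a complete local domain, of dimension $d+s-h$. We have $\Spec D/(X-x)=V(IT)$, and all components of this set have dimension $\ge d-h$. By Grothendieck's connectedness theorem \cite[\S19.2]{BS}, it cannot be disconnected by removing a closed subset of dimension $<\dim D-s-1=d-h-1$. By (2), the singular locus of $T/IT$ has dimension $\le d-h-2$. The regular locus is thus dense and connected, and $V(IT)$ is irreducible.\qed

\section{The passage from $q$-torsionless modules to modules of grade $q$}

We write $N\sim N'$ if the two modules become isomorphic after adding free summands. Syzygies $\Omega^iN$ are taken over $R$ and are well defined up to $\sim$. If two terms of an exact sequence $0\to N'\to N\to N''\to0$ have an FFR, then so does the third, and the following rules hold:
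\begin{enumerate}
\item[(a)] if $\pd N''\le i$, then $\Omega^iN\sim\Omega^iN'$;
\item[(b)] if $\pd N\le i$, then $\Omega^{i+1}N''\sim\Omega^iN'$;
\item[(c)] if $\pd N'\le i$, then $\Omega^{i+1}N''\sim\Omega^{i+1}N$.
\end{enumerate}
Rule (a) follows from the horseshoe lemma, since a projective module with an FFR is stably free. Rules (b) and (c) follow from (a) by rotating the sequence once or twice; one rotation gives $0\to\Omega N''\to N'\oplus F\to N\to0$ with $F$ free.

The next result is auxiliary. Its proof is the approximation argument of \cite{AB} and \cite{ABu}; for related embedding theorems see \cite{Du}.

\begin{thm}\label{grade}
Let $M$ be a non-projective $q$-torsionless module with an FFR. Then $M\sim\Omega^qL$ for a module $L$ with an FFR and $\grade\Ann L\ge q$.
\end{thm}

\begin{proof}
For $i=0,\dots,q$ we construct a module $L_i$ that has an FFR, is annihilated by a regular sequence $y_1,\dots,y_i$, and satisfies $\Omega^iL_i\sim M$. Start with $L_0=M$. Let $i<q$ and $B=R/(y_1,\dots,y_i)$. Call a $B$-module \emph{small} if it has an FFR over $R$ and projective dimension $\le i$ over $R$. The functor $(-)^\vee=\Ext^i_R(-,R)$ is an exact duality on small modules, and $B^\vee\cong B$.

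We claim that every $B$-module $H$ with an FFR over $R$ embeds, with small cokernel, in a module with an FFR over $B$. If $H$ is small, the kernel of a surjection $B^a\to H^\vee$ is small, and dualizing embeds $H$ in $B^a$ with small cokernel. Otherwise take $0\to H'\to B^a\to H\to0$. Then $\pd_RH'<\pd_RH$, so by induction there is an embedding $H'\to Y'$ of the required kind. The pushout $V$ of $B^a\leftarrow H'\to Y'$ is an extension of $Y'/H'$ by $B^a$, hence small, and $V/Y'\cong H$. Embed $V$ in some $B^b$ with small cokernel. Then $H\to B^b/Y'$ proves the claim.

Let $L_i\to Y$ be an embedding as in the claim. By (a), $\Omega^iY\sim M$. If an associated prime $\p$ of $Y$ had $\depth R_\p>i$, then $\pd Y_\p=\depth R_\p$, and $M_\p$ would be non-free of depth $i<q$. This is impossible, so $Y$ is torsion-free over $B$. It has a rank, because it has an FFR over $B$. Hence there is an exact sequence $0\to Y\to B^\rho\to L_{i+1}\to0$ in which $L_{i+1}$ is annihilated by a non-zerodivisor $y_{i+1}$ of $B$. By (b), $\Omega^{i+1}L_{i+1}\sim M$. In particular $L_{i+1}\ne0$, so $y_{i+1}$ is not a unit of $B$.
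\end{proof}

\section{On the extension of free resolutions to resolutions of ideals of grade two}

\begin{thm}\label{two}
Let $m\ge2$ and $k\ge1$. Let \eqref{F} be a free resolution of a non-projective $(m+k)$-torsionless module $M$, and let $r=\rank\Img f$.
\begin{enumerate}
\item There is an exact sequence \eqref{G} in which $I$ is $k$-unmixed of grade $2$ and
\[
\rank G_m=r+m+k,\qquad\rank G_i=2(i+k)+1\quad(2\le i<m),\qquad\rank G_1=k+3 .
\]
\item If $R$ is admissible and $\widehat R$ is a normal domain, then $I$ in \textup{(1)} can be taken prime, with $R/I$ normal if $k\ge2$.
\item If $R$ is admissible, $\widehat R$ is reduced and $k=1$, then there is an exact sequence \eqref{G} in which $I$ is radical and $G_1=R^3$. The rank of $G_2$ is one less than in \textup{(1)}, and the ranks of $G_3,\dots,G_m$ are as in \textup{(1)}.
\end{enumerate}
\end{thm}

We first describe the last map of the resolution. Let $N$ be a module of rank $\rho\ge2$ with an FFR, and let $\cc$ be an ideal of grade $\ge3$. Assume that $N$ is locally free on $U=\Spec R\setminus V(\cc)$ and that $\depth N_\p\ge2$ for $\p\supset\cc$. The FFR trivializes $\bigwedge^\rho N$ on $U$, and $\Gamma(U,\mathcal O)=R$. So the signed maximal minors of a map $\psi:N\to R^{\rho+1}$ are elements of $R$. Let $I(\psi)$ be the ideal they generate. If $\grade I(\psi)\ge2$, then
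\begin{equation}\label{HB}
0\to N\xrightarrow{\ \psi\ }R^{\rho+1}\to R\to R/I(\psi)\to0
\end{equation}
is exact. This holds on $U$ by the Hilbert--Burch theorem, and then everywhere by the acyclicity lemma. Consequently
\begin{equation}\label{D}
\depth(R/I(\psi))_\p\ge\min(\depth N_\p,\depth R_\p)-2 .
\end{equation}

Let $\Psi:N\otimes R[X]\to R[X]^{\rho+1}$ be the generic map. Its components are linear combinations of a generating set of $N^*$ with distinct indeterminates as coefficients. Locally on $U$, after a linear change of the $X_i$, it is a matrix of indeterminates. Its maximal minors define a scheme whose fibres are geometrically irreducible of codimension $2$. This scheme is smooth over the base outside the locus of corank $\ge2$, which has codimension $6$ in each fibre. Hence the homogeneous ideal $I(\Psi)$ has grade $\ge2$ and satisfies $(*)$ with $h=2$. Its specialization at $x$ is $I(\Psi(x))$.

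\medskip
\noindent\textbf{Proof of Theorem \ref{two}.}
Apply Bruns's theorem to \eqref{F} with all indices raised by $k$. Discard the last $k+2$ free modules and restore the indices. This gives an exact sequence
\begin{equation}\label{N}
0\to F_n\to\dots\to F_{m+1}\xrightarrow{\ cf\ }G_m\to\dots\to G_2\to N\to0
\end{equation}
with the ranks stated in (1), where $N$ is $(k+2)$-torsionless of rank $k+2$. The map $c$ takes $\Img f$ isomorphically onto $\Img cf$. If $N$ were projective, $\Img cf$ would be a direct summand of $G_m$, and so $\Img f$ would be one of $F_m$. Thus $N$ is not projective. Its non-free locus is $V(\cc)$ for a proper ideal $\cc$ of grade $\ge k+3$.

(1) By \cite[Corollary 1]{Br}, applied to $N$ as a $2$-torsionless module, there is an embedding $\psi:N\to R^{k+3}$ with torsionless cokernel. The cokernel has finite projective dimension, so it is free at all primes of depth $\le1$. Hence $\grade I(\psi)\ge2$. The ideal is proper because $N$ is not projective, and it is $k$-unmixed of grade $2$ by \eqref{D}. Now splice \eqref{N} and \eqref{HB}.

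(2) By \eqref{D} over $R[X]$, the ideal $I(\Psi)$ is $k$-unmixed of grade $2$. Apply Theorem \ref{spec} to it with $h=2$ and $j=1$, and use $\psi=\Psi(x)$ in the argument for (1).

(3) Now $N$ has rank $3$ and $\grade\cc\ge4$. Let $e_0,\dots,e_s\in N$ be the images of a basis of $G_2$. Let $\J$ be generated by the values of all $\nu\in N^*$ on $e_0+\sum X_ie_i$, and let $\p\not\supset\cc$. If $e_1,\dots,e_s$ generate $N_\p$, then $\J R_\p[X]$ is generated by three members of a coordinate system. Otherwise $e_0$ is not in their span in $N\otimes\kappa(\p)$, and the fibre over $\p$ is empty. So $(*)$ holds with $h=3$.

Theorem \ref{spec} with $j=0$ gives an element $\sigma=e_0+\sum x_ie_i$ whose order ideal $\mf o=\{\nu(\sigma):\nu\in N^*\}$ has grade $\ge3$. Call a prime $\q\supset\mf o$ \emph{special} if $\depth R_\q=3$. For such a prime, $N_\q$ is free and $\mf oR_\q$ is generated by a regular sequence of length $3$. So $(R/\mf o)_\q$ has depth $0$, and it is regular by Theorem \ref{spec}(2). Thus the three coordinates of $\sigma$ form a regular system of parameters of $R_\q$.

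Put $N'=N/R\sigma$. We have $R\sigma\cong R$, and $\sigma$ is the image of a basis element of $G_2$. Hence \eqref{N} remains exact when we factor out this basis element and replace $N$ by $N'$. The module $N'$ has an FFR, is locally free of rank $2$ outside $V(\cc\mf o)$, and satisfies
\begin{equation}\label{E}
\depth N'_\p\ge\min(3,\depth R_\p-1)\qquad\text{for all }\p .
\end{equation}
So the construction preceding this proof applies to $N'$ and $\cc\mf o$. Let $\Psi$ be the generic map for $N'$, and put
\[
\mf a=\mf oR[X]+\Ann\Coker\bigl(\Psi^*:R[X]^3\to N'^*\otimes R[X]\bigr).
\]
A prime of depth $\le3$ containing $\mf oR[X]$ has the form $\q R[X]$ with $\q$ special. For such $\q$, the module $(N'^*)_\q$ is minimally generated by the three Koszul relations of the coordinates of $\sigma$. Three generic elements therefore generate it at $\q R[X]$. This shows that $\grade\mf a\ge4$.

Apply Theorem \ref{spec} to $I(\Psi)$ and $\mf a$, with $h=2$, $j=0$ and $\cc\mf o$ in place of $\cc$. Put $\psi=\Psi(x)$ and $I=I(\psi)$. Then \eqref{HB} is exact for $N'$, and splicing gives a sequence \eqref{G} with the stated ranks. Since $\gamma\ge4$, we have $\grade\mf a(x)\ge4$. So the components of $\psi$ generate $(N'^*)_\q$ for each special $\q$.

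It remains to show that $(R/I)_\p$ is a field for every associated prime $\p$ of $I$. By \eqref{D} and \eqref{E}, $\depth R_\p\le3$. If $\depth R_\p=2$, then $(R/I)_\p$ is regular by Theorem \ref{spec}(2), hence a field. If $\depth R_\p=3$, then $N'_\p$ is not free by \eqref{D}, so $\p$ is special. Up to a change of bases, $N_\p\to N'_\p\to R_\p^3$ is then the middle map of the Koszul complex on a regular system of parameters. Hence $I_\p\cong\p R_\p$. Isomorphic ideals of grade $\ge2$ are equal, so $I_\p=\p R_\p$.\qed

\begin{remark}
Let $m\ge3$. An $(m+k)$-torsionless module $M$ with an FFR is a first syzygy of an $(m-1+k)$-torsionless module with an FFR. Applying Theorem \ref{two} to the latter, with $m-1$ in place of $m$, makes $M$ itself an $m$-th syzygy of $R/I$. This proves the existence statements in (A) and in the case $h=2$ of (B).
\end{remark}

\section{On the extension of free resolutions to resolutions of almost complete intersections}

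\begin{thm}\label{aci}
Let $h\ge3$, $k\ge1$ and $m\ge h+k+1$. Let $M$ be a non-projective $(m+k)$-torsionless module with an FFR.
\begin{enumerate}
\item There is a $k$-unmixed ideal $I$ of grade $h$, generated by $h+1$ elements, such that $\Omega^m(R/I)\sim M$.
\item Let $R$ be admissible. If $\widehat R$ is reduced, then $I$ can be taken radical. If $\widehat R$ is a normal domain, then $I$ can be taken prime, with $R/I$ normal if $k\ge2$.
\end{enumerate}
\end{thm}

We need a version of the construction in \cite{BE} for modules that are not free. Let $A$ be a ring, $\cc$ an ideal of grade $\ge3$, and $U=\Spec A\setminus V(\cc)$. Let $E$ be a reflexive $A$-module. Assume that on $U$ it is locally free of rank $2\rho+1\ge3$ with trivialized determinant, and that
\[
\depth E_\p\ge2,\qquad\depth E^*_\p\ge3\qquad\text{for }\p\supset\cc .
\]
An element $\varphi\in\bigwedge^2E$ defines an alternating map $E^*\to E$. It also defines the Pfaffian vector $w\in E^*$, given by
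\[
w(v)=\varphi^{(\rho)}\wedge v\in\Gamma(U,\mathcal O)=A ,
\]
where $\varphi^{(\rho)}$ is the divided power. Let $u_1,u_2,u_3\in E$ and $a_i=w(u_i)$.

\begin{lem}\label{pf}
\begin{enumerate}
\item If $\grade(a_1,a_2,a_3)\ge3$, there are an element $a_4\in A$ and an exact sequence
\begin{equation}\label{C}
0\to E^*\xrightarrow{(\varphi,u)}E\oplus A^3\to A^4\to A\to A/(a_1,a_2,a_3,a_4)\to0 .
\end{equation}
\item Let $\varphi$ and the $u_i$ be linear combinations of generating sets of $\bigwedge^2E$ and $E$ with distinct indeterminates $X$ as coefficients. Then $\mf a=(a_1,a_2,a_3)\subset A[X]$ has grade $\ge3$, and $a_4$ can be chosen so that $\J=(a_1,\dots,a_4)$ is homogeneous and satisfies $(*)$ with $h=3$. Whenever $\grade\mf a(x)\ge3$, the ideal $\J(x)$ has a resolution \eqref{C}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sequence
\[
\mathcal P:\qquad0\to A\xrightarrow{\ w\ }E^*\xrightarrow{\ \varphi\ }E\xrightarrow{\ w\ }A
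\]
is a complex, since it is one on $U$. The ideal $J=w(E)$ contains the $a_i$, so $\grade J\ge3$. On $U$, $\mathcal P$ is the self-dual Pfaffian complex of \cite{BE}, which is acyclic under this grade condition. By the acyclicity lemma, $\mathcal P$ is acyclic.

Let $\mathcal K$ be the Koszul complex of $a=(a_1,a_2,a_3)$. The maps $\alpha_0=\mathrm{id}$ and $\alpha_1=(u_1,u_2,u_3)$ extend to a chain map $\alpha:\mathcal K\to\mathcal P$. Let $\alpha_3$ be multiplication by $a_4$. Form the mapping cone of $\alpha^*:\mathcal P^*\to\mathcal K^*$ and cancel the isomorphism $\alpha_0^*$. Up to signs, the result is \eqref{C}.

On $U$, the complexes $\mathcal P^*$ and $\mathcal K^*$ resolve $\Ext^3(A/J,A)$ and $\Ext^3(A/(a),A)$. The induced map between these modules is injective, because $\Ext^2(J/(a),A)=0$. So \eqref{C} is exact on $U$, and by the acyclicity lemma it is exact everywhere.

(2) In a fibre over $U$, the vector $w$ vanishes in codimension $3$. Where $w\ne0$, the $a_i$ are independent linear forms in $u$. Primes lying over $V(\cc)$ have depth $\ge3$. Hence $\grade\mf a\ge3$, and (1) applies over $A[X]$. We choose $\alpha$ homogeneous. It specializes to a chain map for $\varphi(x)$ and $u(x)$, which proves the last assertion.

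To verify $(*)$ we may assume that $A$ is local and $E$ is free. Put $S=A[X_1,\dots,X_s]$. By \eqref{C}, $\J$ is perfect of grade $3$. So $\omega=\Ext_S^3(S/\J,S)=\Coker(\varphi,u)^*$ has annihilator $\J$. The scheme $\operatorname{Proj}\operatorname{Sym}\omega$ is
\[
\mathcal Y=\{([v],\xi)\in\mathbb P_A^{2\rho}\times_A\mathbb A_A^s\ :\ \varphi(\xi)v=0,\ \ v(u_i(\xi))=0\text{ for }i=1,2,3\},
\]
where $[v]$ is a line in $E^*$. For fixed $v$ these are $2\rho+3$ independent linear conditions on $\xi$. Thus $\mathcal Y$ is a vector bundle over $\mathbb P_A^{2\rho}$. It is smooth over $A$, with geometrically irreducible fibres of dimension $s-3$.

The projection $\mathcal Y\to\Spec S/\J$ is surjective. It is an isomorphism over the locus where $\omega$ is cyclic, that is, where the kernel of $(\varphi,u)$ is a line. This locus meets every fibre: take $\varphi$ of corank one and $u=0$. A fixed plane lies in the kernel under $2\rho+(2\rho-1)+6$ independent linear conditions, and the planes form a family of dimension $4\rho-2$. So in each fibre the locus where $\omega$ is not cyclic has codimension $\ge7$ in $\mathbb A^s$. This proves $(*)$.
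\end{proof}

\noindent\textbf{Proof of Theorem \ref{aci}.}
In part (2), let $j=0$ in the reduced case and $j=1$ in the normal case.

\emph{Step 1: the ring $A$.} By Theorem \ref{grade}, $M\sim\Omega^{m+k}L$, where $L$ has an FFR and $\cc=\Ann L$ is a proper ideal of grade $\ge m+k\ge h+2k+1$. Choose $z_1,\dots,z_{h-3}\in\cc$ generating an ideal of grade $h-3$, and put $A=R/(z)$. Then $L$ is an $A$-module, $A$ has an FFR of length $h-3$ over $R$, and $\grade\cc A\ge2k+4$.

In part (2), if $h>3$, we obtain the $z_i$ from Theorem \ref{spec}, applied to the ideal generated by $h-3$ generic linear combinations of generators of $\cc$. Outside $V(\cc)$ these combinations are part of a coordinate system, so $(*)$ holds with $h-3$ in place of $h$. Both the generic and the specialized ideal are locally generated by regular sequences, hence $2$-unmixed. So $A$ is admissible, and $\widehat A$ is reduced if $j=0$ and a normal domain if $j=1$.

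\emph{Step 2: the module $E$.} Take an exact sequence
\[
0\to E_0\to P_{k+1}\to\dots\to P_0\to L\to0
\]
with free $A$-modules $P_i$. Enlarging $P_{k+1}$, we may assume that $E_0$ has rank $b+3$ with $b\ge0$. Outside $V(\cc A)$ the sequence is locally split, so there $E_0$ is locally free with trivial determinant. We have $\Ext_A^i(L,A)=0$ for $i\le k+2$. Taking duals over $A$, we get an exact sequence
\[
0\to P_0^*\to\dots\to P_{k+1}^*\to E_0^*\to0 .
\]
Put $E=E_0\oplus A^b$. Its rank is $2\rho+1$ with $\rho=b+1$. The module $E^*$ has an FFR of length $k+1$ over $A$. Hence it has an FFR over $R$, and
\begin{equation}\label{P}
\pd_RE^*\le(k+1)+(h-3)\le m-3 .
\end{equation}
For $\p\supset\cc$ the two exact sequences give
\begin{equation}\label{Q}
\depth E_\p\ge k+2,\qquad\depth E_\p^*\ge(2k+4)-(k+1)=k+3 .
\end{equation}
In particular $E$ is reflexive, and the hypotheses of Lemma \ref{pf} hold.

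\emph{Step 3: the resolution.} Suppose that $\varphi$ and $u$ satisfy $\grade(a_1,a_2,a_3)\ge3$. Let $I$ be the preimage in $R$ of $(a_1,\dots,a_4)$. It has $h+1$ generators and grade $\ge h$. Let $Z$ be the cokernel of $E^*\to E\oplus A^3$. Since $\pd_RA\le m-2$, we obtain
\[
\Omega^m(R/I)\sim\Omega^{m-2}Z\sim\Omega^{m-2}(E\oplus A^3)\sim\Omega^{m-2}E_0\sim\Omega^{m+k}L\sim M .
\]
The first equivalence is rule (b), applied twice to \eqref{C}. The second is rule (c) together with \eqref{P}. The fourth is rule (b), applied $k+2$ times. As $M$ is not projective, $I$ is proper.

Let $\p\supset I$. If $\p\supset\cc$, then \eqref{C} and \eqref{Q} give $\depth(R/I)_\p\ge k$. Otherwise \eqref{C} is a free resolution over $A_\p$, and $\depth(R/I)_\p\ge\depth A_\p-3=\depth R_\p-h$. So $I$ is $k$-unmixed of grade $h$, and $IA$ is $k$-unmixed of grade $3$. The same depth count shows that the generic ideal $\J\subset A[X]$ of Lemma \ref{pf}(2) is $k$-unmixed of grade $3$.

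\emph{Step 4: the choice of $\varphi$ and $u$.} For part (2), apply Theorem \ref{spec} over $A$ to the ideals $\J$ and $\mf a$ of Lemma \ref{pf}(2). Then $\grade\mf a(x)\ge3$, so Step 3 applies to $\varphi(x)$ and $u(x)$. The ring $R/I=A/\J(x)$ has the asserted properties by the comment following Theorem \ref{spec}.

For part (1), let $\mathcal C$ be the set of primes $\p$ of $A$ with $\depth A_\p\le2$. By \cite[Theorem 1]{Br}, a module $H$ that is free of a constant rank $\ge3$ at all $\p\in\mathcal C$ has an element that is nonzero in $H\otimes\kappa(\p)$ for all $\p\in\mathcal C$. Using this $b$ times, we find $v_1,\dots,v_b\in E_0$ such that $E'=E_0/\sum Av_i$ is free of rank $3$ at all $\p\in\mathcal C$. Using it for $\bigwedge^2E'$, we find $\varphi'\in\bigwedge^2E_0$ with $v_1\wedge\dots\wedge v_b\wedge\varphi'\ne0$ over $\kappa(\p)$ for all $\p\in\mathcal C$. Let $\varepsilon_1,\dots,\varepsilon_b$ be a basis of the summand $A^b$ of $E$, and put
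\[
\varphi=\varphi'+\sum_{i=1}^bv_i\wedge\varepsilon_i .
\]
The component of $\varphi^{(b+1)}$ involving all the $\varepsilon_i$ is $\pm\,v_1\wedge\dots\wedge v_b\wedge\varphi'\wedge\varepsilon_1\wedge\dots\wedge\varepsilon_b$. Hence $w(E)$ is contained in no prime of $\mathcal C$. It therefore contains three elements $a_i=w(u_i)$ generating an ideal of grade $\ge3$, and Step 3 applies.\qed

\begin{remark}
We have not proved the assertions on radical and prime ideals for rings that are not admissible, such as polynomial rings over $\Z$. Admissibility enters only through the specialization in Theorem \ref{spec}.
\end{remark}

\section{On the sharpness of the bounds}

We use two known theorems on a local ring. The \emph{syzygy theorem} says that a non-free $q$-torsionless module of finite projective dimension has rank $\ge q$. It is due to Evans and Griffith \cite{EG2}, see also \cite[\S9.5]{BH}, and holds in all characteristics by the existence of big Cohen--Macaulay modules \cite{An}. The \emph{intersection theorem} \cite{Ro} says that $\dim N\le\pd N'$ if $N\otimes N'$ is nonzero of finite length.

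\begin{thm}\label{sharp}
Let $k\ge1$, and let $I$ denote a proper ideal of finite projective dimension.
\begin{enumerate}
\item If $I$ is $k$-unmixed of grade $h$ and $m\ge h$, then $\Omega^m(R/I)$ is $(m+k)$-torsionless. If $I$ is radical with three generators and $m\ge3$, then $\Omega^m(R/I)$ is $(m+1)$-torsionless.
\item If $I$ is $k$-unmixed of grade $h$ and $\pd R/I>h$, then $I$ needs at least $h+1$ generators, and at least $k+3$ if $h=2$. If $I$ is prime and $\pd R/I>3$, then $I$ needs at least four generators.
\item For every $h\ge3$, Theorem \textup{\ref{aci}(1)} fails for $m=h+k$ over every regular local ring of dimension $h+2k+1$. Statement \textup{(A)} and the case $h=2$ of \textup{(B)} fail for $m=2$.
\item If $R$ is local and $R/I$ is reduced \textup(normal\textup), then $R$ is reduced \textup(normal\textup).
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose that $\Omega^m(R/I)_\p$ is not free. Then $\pd(R/I)_\p>m$, and the syzygy has depth $m+\depth(R/I)_\p$. In the first case $\depth(R/I)_\p<\depth R_\p-h$, so $\depth(R/I)_\p\ge k$ by \eqref{U}. In the second case $\p$ is not associated to $I$. Otherwise $\p R_\p=I_\p$ would have three generators, and $\pd(R/I)_\p\le3$.

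(2) An ideal of grade $h$ with $h$ generators is resolved by the Koszul complex. If $h=2$ and $I$ has $\mu$ generators, the kernel of $R^\mu\to I$ is non-projective of rank $\mu-1$, and it is $(k+2)$-torsionless by (1). So $\mu\ge k+3$.

Let $I$ be a prime with three generators. Then $R_I$ is regular, and $\hgt I=\pd(R/I)_I\le\pd(R/I)_\p\le\depth R_\p$ for all $\p\supset I$. So $\grade I=\hgt I$. If this number is $3$, then $\pd R/I=3$. If it is at most $2$, let $N$ be the kernel of $R^3\to I$. A prime $\p$ at which $N$ is not free contains $I$ properly, so $\depth(R/I)_\p\ge1$ and $\depth N_\p\ge3$. Thus $N$ is $3$-torsionless. At such a prime it would have rank $2$, contradicting the syzygy theorem. Hence $\pd R/I\le2$.

(3) Over a local ring, a module without free summands that occurs in position $2$ has rank less than the number of generators of $I$. Taking large direct sums proves the second assertion.

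For the first, let $(R,\mf m)$ be regular of dimension $d=h+2k+1$. Put $W=R/\mf m^2$ and $M=\Omega^{d-1}W$. This module is non-free and $(m+k)$-torsionless for $m=h+k$. Suppose that $M\sim\Omega^m(R/I)$, where $I$ is $k$-unmixed of grade $h$ with $h+1$ generators. Then $\Ext^{m+1}(R/I,R)\cong\Ext^d(W,R)$, and local duality gives $H^k_{\mf m}(R/I)\cong W$.

Write $I=(a)+Rb$ with a regular sequence $a$ of length $h$. Put $C=R/(a)$ and $D=R/((a):b)\cong I/(a)$. From the exact sequence $0\to D\to C\to R/I\to0$ we see that $D$ is equidimensional of dimension $2k+1$, that it satisfies $(S_{k+1})$, and that $H_{\mf m}^{k+1}(D)\cong W$. Since $I$ is unmixed, $I=(a):((a):I)$ by \cite{PS}. So the canonical module of $D$ is $\Hom(D,C)\cong I/(a)\cong D$.

Let $\p$ be minimal among the primes at which $D$ is not Cohen--Macaulay, and let $e=\dim D_\p$. The local cohomology modules $H^i$ of $D_\p$ have finite length for $i<e$. For such a ring and $2\le i\le e-1$, the $i$-th local cohomology of the canonical module is the Matlis dual of $H^{e+1-i}$ \cite[\S3.1]{Sch}. Hence $H^i$ and $H^{e+1-i}$ are dual. Taking $i=\depth D_\p\ge k+1$, we get $e+1-i\ge i$, so $e\ge2k+1$ and $\p=\mf m$. Taking $i=k+1$, we find that $W$ is its own Matlis dual. This is false, since $R/\mf m^2$ is not Gorenstein.

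(4) Let $j=0$ in the reduced case and $j=1$ in the normal case. Let $\depth R_\p\le j$, and let $\q$ be minimal over $\p+I$. By the intersection theorem,
\[
\depth R_\q\le\depth R_\p+\dim(R/\p)_\q\le j+\pd(R/I)_\q .
\]
So $\depth(R/I)_\q\le j$, and $(R/I)_\q$ is regular. Its residue field then has finite projective dimension over $R_\q$. Hence $R_\q$ is regular, and so is $R_\p$.
\end{proof}

Part (1) completes the proof of (A) and (B). By part (4), for an excellent local ring the hypotheses under which we made $R/I$ reduced or normal are also necessary. We close with the consequence for projective dimension.

\begin{cor}
Let $R$ be a regular local ring of dimension $d$.
\begin{enumerate}
\item If $4\le n\le d-1$, there are a radical ideal $I$ with three generators and a prime ideal $\p$ with four generators such that $\pd R/I=\pd R/\p=n$.
\item If $k\ge2$ and $k+5\le n\le d-k$, there is a prime ideal $\p$ with four generators such that $R/\p$ is normal, satisfies $(S_k)$ and has projective dimension $n$.
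\end{enumerate}
\end{cor}

\begin{proof}
Take $k=1$, $h=2$, $m=3$ in (1), and $h=3$, $m=k+4$ in (2). Let $M$ be the $(m+k)$-th syzygy of the quotient of $R$ by a regular sequence of length $n+k$. Then $\pd M=n-m\ge1$, and (A) and (B) apply.
\end{proof}

\end{document}
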